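\documentclass[10pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\usepackage{amssymb}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\maj}{maj}

\begin{document}

\title[Density Classification for the GKL Automaton]
{Density Classification for the\\ G\'acs--Kurdyumov--Levin Automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The G\'acs--Kurdyumov--Levin cellular automaton on $\Z$ is conjectured to converge to the majority
symbol when it starts from independent bits of density $p\neq1/2$. This was known only for $p$ very
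close to $0$ or $1$. We prove it for all $p<1/4$ and all $p>3/4$, with almost sure fixation and a
stretched exponential rate. More generally we treat positively correlated Markov initial data whose
mean run lengths differ by at least three, a class that contains laws of every density
in $(0,1)$ other than $1/2$. For independent bits the remaining densities are left open.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the long-time behaviour of the cellular automaton $T$ on $\{0,1\}^{\Z}$
introduced by G\'acs, Kurdyumov and Levin \cite{GKL}:
\begin{equation}\label{eq:gkl}
(Ts)_k=\left\{\begin{array}{ll}
\maj(s_k,s_{k-1},s_{k-3})=s_{k-1}s_{k-3}, &\text{if } s_k=0,\\[1mm]
\maj(s_k,s_{k+1},s_{k+3})=\max(s_{k+1},s_{k+3}),\quad &\text{if } s_k=1.
\end{array}\right.
\end{equation}
The initial configuration $s$ is random. Its law $\mu_{a,b}$ is that of the stationary Markov chain with
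$$
\P(s_{k+1}=0\mid s_k=1)=a,\qquad \P(s_{k+1}=1\mid s_k=0)=b,
$$
and we always assume that $a,b>0$ and $a+b\leq1$. Runs of ones and of zeros then have mean lengths
$1/a$ and $1/b$, and the density of ones is $b/(a+b)$. The main example is the Bernoulli measure of
density $p$, for which $a=1-p$ and $b=p$.

The rule \eqref{eq:gkl} can be seen as a procedure by which cells with one bit of memory, and no
central control, try to find out which symbol was initially in the majority. An automaton is said to
\emph{classify the density} if, from the Bernoulli measure, it converges weakly to all ones for
$p>1/2$ and to all zeros for $p<1/2$. Bu\v{s}i\'c, Fat\`es, Mairesse and Marcovici \cite{BFMM}
proved that Toom's rule does so on $\Z^2$, and conjectured that \eqref{eq:gkl} does so on $\Z$.

It is known that $T$ erases any finite island of either symbol in a time proportional to its
length, see \cite{GM}. From this and the sparseness of rare errors, Taati \cite{Ta} deduced that
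the conjecture holds when $p$ is sufficiently close to $0$ or $1$. To our knowledge this is
the best result available. The argument is perturbative, since it needs the minority symbols
to form well separated islands.

Here we use instead the symmetry of the rule: $T$ commutes with the map that exchanges $0$
with $1$ and left with right. Symmetry is a powerful tool for monotone systems, but $T$ is not
monotone. We show that it is nevertheless bounded from below by a monotone three-state automaton
with the same symmetry. The bound costs two sites in each run of ones, and this cost is paid only
once, at time zero.

\medskip

\noindent\textbf{Organisation and main results}

Section \ref{sect:prelim} contains the comparison principle. In Section \ref{sect:mirror} we find when
the initial law, after the loss of these two sites, still dominates its mirror image.
Section \ref{sect:asympt} turns this domination into convergence, and gives our main result:

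\begin{theorem}\label{thm:markov}
Let $s$ have law $\mu_{a,b}$, where
\begin{equation}\label{eq:cond}
\frac1a-\frac1b>\frac{2}{1-a}\,.
\end{equation}
Then almost surely, for every $K>0$ there is $t_K$ such that
$$
(T^t\tilde s)_k=1\qquad\text{for all } t\geq t_K,\ |k|\leq Kt,
$$
for $\tilde s=s$, and indeed for every configuration $\tilde s\geq s$.
\end{theorem}

By symmetry, the same holds with the roles of $0$ and $1$, and of $a$ and $b$, exchanged.
Condition \eqref{eq:cond} is satisfied as soon as $1/a\geq1/b+3$. Hence every density other than $1/2$ is
classified correctly if the runs are long enough. For independent bits \eqref{eq:cond} reads $p>3/4$,
so we obtain the conjecture on half of the parameter interval:

\begin{theorem}\label{thm:bernoulli}
Let $s$ be Bernoulli of density $p$. If $p>3/4$, then almost surely every cell is equal to $1$
from some time on. If $p<1/4$, then almost surely every cell is equal to $0$ from some time on.
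\end{theorem}

Finally, in Section \ref{sect:rate} we estimate the time needed:

\begin{theorem}\label{thm:rate}
Under the hypotheses of Theorem \ref{thm:markov} there are $C,c>0$ such that
$$
\P\big((T^us)_0=0\text{ for some }u\geq t\big)\leq C\exp(-c\,t^{1/5}).
$$
On a ring of $n$ independent cells of density $p>3/4$, the automaton reaches the all-ones
configuration within $O((\log n)^5)$ steps, with probability tending to one.
\end{theorem}

These results fall short of the full conjecture. For independent bits with $1/4\leq p\leq3/4$, $p\neq1/2$,
the runs are too short for our argument to afford the two sites, and we do not settle this case.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sect:prelim}

All intervals are intervals of integers, and configurations are ordered site by site.
We begin with the automaton that will serve as a lower barrier.

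\begin{definition}
For $w\in\{-1,0,1\}^{\Z}$, the \emph{retreat} $Rw$ and the \emph{advance} $Aw$ are given by
\begin{align*}
(Rw)_k&=\one\{w_k=w_{k+1}=1\}-\one\{w_{k-1}=w_k=-1\},\\
(Aw)_k&=\left\{\begin{array}{ll}
w_k, &\text{if } w_k\neq0,\\
\one\{w_{k+1}=1\}-\one\{w_{k-1}=-1\},\quad &\text{if } w_k=0.
\end{array}\right.
\end{align*}
We set $\Psi=A^3R$. The \emph{mirror image} of $w$ is $w^*_k=-w_{-k}$.
\end{definition}

Under $\Psi$, a block of at least two $1$'s loses one site on its right and gains up to three sites
on its left, and blocks of $-1$'s do the opposite. This imitates the familiar picture of $T$, in which domains
of ones and of zeros move through a checkerboard background with boundary speeds $1$ and $3$, see
for instance \cite{GM,CM}. The next lemma is immediate from the formulas.

\begin{lemma}\label{lem:basic}
The map $\Psi$ is order preserving, fixes the three constant configurations, and commutes with
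translations and with $w\mapsto w^*$. The value $(\Psi w)_k$ depends only on the restriction of $w$
to $[k-4,k+4]$.
\end{lemma}

We now say in which sense a three-state configuration lies below a binary one.

\begin{definition}
Let $s\in\{0,1\}^{\Z}$. A \emph{defect} of $s$ is an interval on which $s$ reads $00$, $0010$ or $0110$.
We also let
$$
Q(s)=\{k:\ s_k=s_{k+1}=s_{k+2}=1\}.
$$
We write $w\prec s$ if
\begin{itemize}
\item[(i)] $w_k=1$ only for $k\in Q(s)$;
\item[(ii)] $w_k=-1$ for every $k$ that belongs to a defect of $s$.
\end{itemize}
\end{definition}

\begin{remark}
The word $0110$ has to be counted as a defect: when it is surrounded by a checkerboard, one step of
$T$ produces the word $000$.
\end{remark}

\begin{lemma}\label{lem:comp}
If $w\prec s$, then $\Psi w\prec Ts$.
\end{lemma}

\begin{proof}
Write $s'=Ts$ and $v=Rw$. Below, $x$ stands for an arbitrary bit, so that any occurrence of $0x10$ is a defect.

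\emph{Step 1: if $s_i=s'_i=0$, then $v_i=-1$.}
By \eqref{eq:gkl} we have $s_{i-1}s_{i-3}=0$. So either $s$ reads $00$ on $[i-1,i]$, or it reads $0x10$
on $[i-3,i]$. In both cases (ii) gives $w_{i-1}=w_i=-1$.

\emph{Step 2: if a defect of $s'$ begins at $k$, then $v_k=-1$.}
We have $s'_k=0$, so by Step 1 we may assume $s_k=1$. Then $s_{k+1}=s_{k+3}=0$. The defect cannot be
$0110$: since $s_{k+1}=0$, the equality $s'_{k+2}=1$ would force $s_{k+2}=1$, and then
$s'_{k+3}=s_{k+2}s_k=1$. Hence $0=s'_{k+1}=s_ks_{k-2}$, and $s$ reads $0x10$ on $[k-2,k+1]$.
By (ii), $w_{k-1}=w_k=-1$.

\emph{Step 3: if $j\leq f\leq j+3$, $v_f=1$ and $v\geq0$ on $[j,f]$, then $j\in Q(s')$.}
From $w_f=w_{f+1}=1$ and (i) we get $s=1$ on $[f,f+3]$, hence $s'=1$ on $[f,f+2]$. Let $j\leq i<f$.
If $s_i=1$, then $s'_i=1$ because $s_{i+3}=1$. If $s_i=0$, then $s'_i=1$ by Step 1. Thus $s'=1$ on
$[j,f+2]$.

\emph{Step 4: conclusion.}
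The map $A$ never changes a nonzero value. So, by induction on $n$,
\begin{equation}\label{eq:origin}
(A^nv)_j=1\ \Longrightarrow\ v_f=1\text{ and }v\geq0\text{ on }[j,f],\text{ for some }f\in[j,j+n].
\end{equation}
With $n=3$ and Step 3, this gives (i) for the pair $(\Psi w,s')$.

Let now $[k,l]$ be a defect of $s'$. None of its sites is in $Q(s')$. We claim that $A^nv=-1$ on
$[k,k+n]$ for $0\leq n\leq l-k$. For $n=0$ this is Step 2. Assume it for some $n<l-k$, so that $n\leq2$, and
put $j=k+n+1$. By \eqref{eq:origin} and Step 3, $(A^nv)_j\neq1$. If $(A^nv)_j=-1$ there is nothing to prove.
If $(A^nv)_j=0$, then $v_j=0$. In that case $(A^nv)_{j+1}\neq1$, for otherwise \eqref{eq:origin} at $j+1$ and
Step 3 would give $j\in Q(s')$. Since $(A^nv)_{j-1}=-1$, we get $(A^{n+1}v)_j=-1$, and the claim
follows. As $l-k\leq3$, it implies (ii) for $(\Psi w,s')$.
\end{proof}

It remains to choose the initial barrier. Let $N(s)$ be the set of sites that do not belong
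to a run of three or more ones of $s$, and put
$$
\varphi(s)=\one_{Q(s)}-\one_{N(s)},\qquad w^t=\Psi^t\varphi(s).
$$
The map $\varphi$ is order preserving and has radius $2$. In particular, for $t\geq2$,
\begin{equation}\label{eq:range}
w^t_k\ \text{ is a nondecreasing function of the restriction of $s$ to }[k-5t,k+5t].
\end{equation}

\begin{corollary}\label{cor:comp}
If $w^t_k=1$, then $(T^t\tilde s)_k=1$ for every $\tilde s\geq s$.
\end{corollary}

\begin{proof}
We have $Q(s)\subset Q(\tilde s)$, and every defect of $\tilde s$ is contained in
$N(\tilde s)\subset N(s)$. So $\varphi(s)\prec\tilde s$, and Lemma \ref{lem:comp} gives $w^t\prec T^t\tilde s$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison of the initial law with its mirror image}\label{sect:mirror}

Condition \eqref{eq:cond} comes from the following coupling. It is built by sequential thinning, in
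the spirit of \cite{LSS}.

\begin{lemma}\label{lem:coupling}
Assume \eqref{eq:cond}. There is a pair $(s,\hat s)$ of configurations, each of law $\mu_{a,b}$, such that
every zero of $s$ is at distance at least $2$ from every zero of $\hat s$.
\end{lemma}

\begin{proof}
Condition \eqref{eq:cond} can be written
\begin{equation}\label{eq:cond2}
(1-a)\Big(1-\frac ab-\frac a{1-a}\Big)>a,
\end{equation}
and it implies $a<b$. We first work on a half-line. Start the chain $s$ from $s_{-2}=s_{-1}=s_0=1$, and let
$U_1,U_2,\dots$ be uniform on $[0,1]$, independent of each other and of $s$. We construct bits
$r_k\leq s_{k-2}s_{k-1}s_k$, with $r_0=1$, such that $1-r$ is a Markov chain with the same transition
probabilities as $s$.

Suppose that $r_0,\dots,r_k$ have been defined as functions of $(s_i,U_i)_{i\leq k}$, and let $\P_k$
denote the conditional probability given $r_0,\dots,r_k$. Put
$$
\pi_k=\P_k(s_{k-1}=s_k=s_{k+1}=1)=(1-a)\,\P_k(s_{k-1}=s_k=1).
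$$
Let $\tau_k=1-b$ if $r_k=1$, and $\tau_k=a$ if $r_k=0$. Our induction hypothesis is that
\begin{equation}\label{eq:filter}
\P_k(s_k=0)=\frac ab,\qquad \P_k(s_{k-1}=0,\ s_k=1)\leq\frac a{1-a}\qquad\text{on }\{r_k=0\}.
\end{equation}
It is vacuous for $k=0$. It implies $\pi_k\geq\tau_k$: if $r_k=1$ then $\pi_k=1-a$, and if $r_k=0$ we use
\eqref{eq:cond2}. We may therefore set
$$
r_{k+1}=s_{k-1}s_ks_{k+1}\,\one\{U_{k+1}\leq\tau_k/\pi_k\},
$$
which gives $\P_k(r_{k+1}=1)=\tau_k$, as required.

Let us check \eqref{eq:filter} at step $k+1$. Each of the events $\{s_{k+1}=0\}$ and
$\{s_k=0,\ s_{k+1}=1\}$ forces $r_{k+1}=0$. If $r_k=1$, their $\P_k$-probabilities are $a$ and $0$, while
$\P_k(r_{k+1}=0)=b$. If $r_k=0$, they are
$$
\frac ab(1-b)+\Big(1-\frac ab\Big)a=\frac ab(1-a)\qquad\text{and}\qquad \frac ab\,b=a,
$$
while $\P_k(r_{k+1}=0)=1-a$. In both cases \eqref{eq:filter} follows by division.

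Finally put $\hat s_k=1-r_{k+1}$, so that $\hat s_k=0$ implies $s_{k-1}=s_k=s_{k+1}=1$. Translate the pair
$n$ sites to the left and take a weak limit along a subsequence $n\to\infty$. The constraint is closed,
and both marginals converge to $\mu_{a,b}$ because the chain is irreducible and aperiodic.
\end{proof}

\begin{proposition}\label{prop:mirror}
Assume \eqref{eq:cond} and let $s$ have law $\mu_{a,b}$. Then $\varphi(s)$ stochastically dominates
$\varphi(s)^*$.
\end{proposition}

\begin{proof}
Take $(s,\hat s)$ as in Lemma \ref{lem:coupling}. If $k\in N(s)$, there are zeros $i,j$ of $s$ with
$i\leq k\leq j\leq i+3$. Then $\hat s=1$ on $[i-1,i+1]\cup[j-1,j+1]=[i-1,j+1]$. The same holds with $s$
and $\hat s$ exchanged, so
\begin{equation}\label{eq:incl}
k\in N(s)\Rightarrow k-1\in Q(\hat s),\qquad k\in N(\hat s)\Rightarrow k-1\in Q(s).
\end{equation}
A stationary two-state chain is reversible, so $\check s_k=\hat s_{-k}$ has law $\mu_{a,b}$. Hence
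$z_k=\varphi(\check s)^*_{k+1}$ has the law of $\varphi(s)^*$. From the definitions, $z_k=-1$ exactly when
$k-1\in Q(\hat s)$, and $z_k=1$ exactly when $k+1\in N(\hat s)$. By \eqref{eq:incl}, $\varphi(s)_k=-1$
implies $z_k=-1$, and $z_k=1$ implies $\varphi(s)_k=1$. That is, $z\leq\varphi(s)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Asymptotic behaviour}\label{sect:asympt}

From now on we assume \eqref{eq:cond} and study $w^t$. We proceed in several steps.

\subsection{Separation of the two signs}

The first step is deterministic.

\begin{lemma}\label{lem:sep}
If $i<j$, $w^t_i=1$ and $w^t_j=-1$, then $j-i\geq2t+1$.
\end{lemma}

\begin{proof}
Let $g(w)=\inf\{j-i:\ i<j,\ w_i=1,\ w_j=-1\}\in[1,\infty]$. It is enough to show that $g(Rw)\geq g(w)+2$
and $g(Aw)\geq g(w)$.

If $i<j$, $(Rw)_i=1$ and $(Rw)_j=-1$, then $w_i=w_{i+1}=1$ and $w_{j-1}=w_j=-1$. So $i+1<j-1$, and
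$j-i-2\geq g(w)$.

Suppose now that $i<j$, $(Aw)_i=1$ and $(Aw)_j=-1$. Then $w_{i'}=1$ for some $i'\in\{i,i+1\}$, and
$w_{j'}=-1$ for some $j'\in\{j-1,j\}$. We cannot have $j'=i$, because $w_i\geq0$. Hence $i'<j'$, and
$j-i\geq j'-i'\geq g(w)$.
\end{proof}

\begin{corollary}\label{cor:half}
For every $t\geq1$ we have $\P(w^t\geq0\text{ on }[1,t])\geq1/2$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:sep}, either $w^t\geq0$ on $[1,t]$, or $w^t\leq0$ on $[-t,-1]$. The second event says
that $\Psi^t(\varphi(s)^*)\geq0$ on $[1,t]$. By Proposition \ref{prop:mirror} and Lemma \ref{lem:basic},
it is no more likely than the first.
\end{proof}

\subsection{Sharp threshold}

We now raise the probability $1/2$ to nearly $1$. Two classical results are needed.

The first is Harris' inequality \cite{Ha}: under a product measure on a countable product of finite totally
ordered sets, increasing events are positively correlated, and so are decreasing events.

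The second is due to Bourgain, Kahn, Kalai, Katznelson and Linial \cite{BKKKL}. Let $X$ be a finite probability
space, and let $B\subset X^n$. Let $I_i(B)$ be the probability that the coordinates other than the $i$-th do not
determine whether $B$ occurs. Then, with an absolute constant $\kappa>0$,
\begin{equation}\label{eq:bkkkl}
\max_i I_i(B)\geq\kappa\,\P(B)\big(1-\P(B)\big)\frac{\log n}{n}.
\end{equation}
We use it for a rotation invariant event, as Friedgut and Kalai do in \cite{FK}. The idea of passing to
a torus and coming back by a square-root trick is that of Bollob\'as and Riordan \cite{BR}.

To have a product space, let $(\xi_k)_{k\in\Z}$ be independent letters in the ordered set $0<\diamond<1$,
with probabilities $a$, $1-a-b$, $b$. Define $s$ by
\begin{equation}\label{eq:letters}
s_k=1\iff\text{there is }i\leq k\text{ with }\xi_i=1\text{ and }\xi_j\neq0\text{ for }i<j\leq k.
\end{equation}
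Almost surely $s_k$ is the last letter other than $\diamond$ up to site $k$. So $s$ has law $\mu_{a,b}$,
and it is a nondecreasing function of $\xi$.

\begin{lemma}\label{lem:sharp}
There are $C,\gamma>0$ such that for all even $t\geq2$,
$$
\P\big(w^t_k=-1\text{ for some }k\in[1,t/2]\big)\leq Ct^{-\gamma}.
$$
\end{lemma}

\begin{proof}
Let $\lambda=a+b$, and let $\P_\alpha$ be the law under which the letters have probabilities $\alpha$,
$1-\lambda$, $\lambda-\alpha$. Since \eqref{eq:cond} is strict, we can fix $a_0\in(a,\lambda)$ such that
the pair $(a_0,\lambda-a_0)$ also satisfies it. We may assume that $t$ is large.

Put $n=12t$ and extend $\xi_{-6t+1},\dots,\xi_{6t}$ to an $n$-periodic sequence. Let $\bar s$ be obtained from
this sequence by \eqref{eq:letters}, and let $\bar w^t=\Psi^t\varphi(\bar s)$. Unless
$\xi_{-6t+1}=\dots=\xi_{-5t}=\diamond$, we have $\bar s=s$ on $[-5t+1,6t]$. So by \eqref{eq:range},
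\begin{equation}\label{eq:ring}
\P_\alpha\big(\bar w^t\neq w^t\text{ somewhere on }[1,t]\big)\leq(1-\lambda)^t.
\end{equation}

Let $B$ be the event that $\bar w^t\geq0$ on some interval of $t$ sites. It is an increasing event of the
$n$ letters, invariant under their cyclic rotations. Corollary \ref{cor:half} and \eqref{eq:ring} give
$\P_{a_0}(B)\geq1/4$. By monotonicity,
$I_i(B)=\P_\alpha(B\mid\xi_i=1)-\P_\alpha(B\mid\xi_i=0)$, and by invariance these numbers are all equal.
Thus \eqref{eq:bkkkl} yields
$$
-\frac{\mathrm d}{\mathrm d\alpha}\P_\alpha(B)=\sum_iI_i(B)
\geq\kappa\,\P_\alpha(B)\big(1-\P_\alpha(B)\big)\log n .
$$
Integrating between $a$ and $a_0$ we obtain $1-\P_a(B)\leq3n^{-\kappa(a_0-a)}$.

Now cut the circle $\Z/n\Z$ into $24$ arcs of $t/2$ sites, one of them being $[1,t/2]$. Every interval of $t$
sites contains a whole arc. So $B$ fails if $\bar w^t$ takes the value $-1$ on each of the arcs. These $24$ events
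are decreasing and have the same probability, and Harris' inequality gives
$$
\P_a\big(\bar w^t_k=-1\text{ for some }k\in[1,t/2]\big)^{24}\leq1-\P_a(B).
$$
We conclude by using \eqref{eq:ring} once more.
\end{proof}

\subsection{Identification of the limit}

Lemma \ref{lem:sharp} removes the value $-1$. We must also exclude the value $0$, which is compatible with
a checkerboard in $T^ts$.

\begin{lemma}\label{lem:band}
There is $t_0$ such that the event
$$
E=\big\{w^t=1\text{ on }[-3t,-t]\text{ for all }t\geq t_0\big\}
$$
has positive probability.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sharp}, translation invariance and the Borel--Cantelli lemma, almost surely
$w^{2^n}\geq0$ on $[-12\cdot2^n,12\cdot2^n]$ for all large $n$. By Lemma \ref{lem:basic}, this implies
$w^t\geq0$ on $[-4t,4t]$ for $2^n\leq t\leq2^{n+1}$. So we can fix $t_0\geq7$ such that
$$
E_1=\big\{w^t\geq0\text{ on }[-4t,4t]\text{ for all }t\geq t_0\big\}
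$$
has positive probability. The event $E_2=\{w^{t_0}=1\text{ on }[-3t_0,-t_0]\}$ also has positive probability,
since it occurs when $s=1$ on $[-8t_0,4t_0]$. Both events are increasing in $\xi$, hence
$\P(E_1\cap E_2)>0$.

We show by induction on $t$ that $E_1\cap E_2\subset E$. If $w^t=1$ on $[-3t,-t]$, then
$w^t\geq\one_{[-3t,-t]}$ on $[-4t,4t]$. This interval contains every site within distance $4$ of
$[-3t-3,-t-1]$. Since
$$
\Psi\one_{[-3t,-t]}=\one_{[-3t-3,-t-1]},
$$
Lemma \ref{lem:basic} gives $w^{t+1}=1$ on $[-3t-3,-t-1]$.
\end{proof}

\begin{proposition}\label{prop:limit}
Almost surely, for every $K>0$ and all large $t$, we have $w^t=1$ on $[-Kt,Kt]$.
\end{proposition}

\begin{proof}
Let $Y$ be the set of $y\in\Z$ such that $w^t=1$ on $[y-3t,y-t]$ for all $t\geq t_0$. By the ergodic theorem,
$Y$ almost surely has density $\P(E)>0$ on both half-lines. So the largest gap of $Y$ in $[-L,L]$ is $o(L)$.
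Therefore, for $t$ large, each interval $[k+t,k+3t]$ with $|k|\leq Kt$ contains some $y\in Y$. Then
$k\in[y-3t,y-t]$, and $w^t_k=1$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:markov} and \ref{thm:bernoulli}}

\begin{proof}[Proof of Theorem \ref{thm:markov}]
Apply Proposition \ref{prop:limit} and then Corollary \ref{cor:comp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bernoulli}]
For $a=1-p$ and $b=p$, condition \eqref{eq:cond} becomes $1/(1-p)>3/p$, that is, $p>3/4$. The map
$(s_k)\mapsto(1-s_{-k})$ commutes with $T$ and changes $p$ into $1-p$, which gives the case $p<1/4$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Speed of convergence}\label{sect:rate}

At large times the sites where $w^t\neq1$ are rare. We can then use a multi-scale argument for sparse
errors, of the kind that goes back to G\'acs \cite{Ga} and is used in \cite{Ta}.

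\subsection{Erosion of an island}

\begin{lemma}\label{lem:erode}
If $w=1$ outside an interval of $L$ sites, then $\Psi^{2L}w\equiv1$.
\end{lemma}

\begin{proof}
By monotonicity we may assume that $w=-1$ on $[0,L-1]$ and $w=1$ elsewhere. For $t<L$, the configuration
$\Psi^tw$ equals $0$ on $[-t,t-1]$, $-1$ on $[t,L-1]$, and $1$ elsewhere. Hence $\Psi^Lw\geq0$ everywhere,
and $\Psi^Lw=1$ outside $[-L,L-1]$. In a background of $1$'s, an interval of $m\geq1$ zeros becomes in one
step an interval of $\max(m-2,0)$ zeros. So $L$ more steps suffice.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}

For $t\geq2$, call the block $[jt+1,(j+1)t]$ \emph{bad} if $w^t$ is not identically $1$ on it, and let
$\varepsilon(t)$ be the probability of this event. By Proposition \ref{prop:limit}, $\varepsilon(t)\to0$.

The restriction of $w^{23t}$ to $[1,23t]$ is determined by that of $w^t$ to $[-88t+1,111t]$, which consists
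of $199$ blocks. Suppose that no two bad blocks among them have indices differing by $11$ or more. Then the
bad blocks lie in an interval of $11t$ sites. Replacing $w^t$ by $1$ outside $[-88t+1,111t]$ and applying
Lemma \ref{lem:erode}, we see that $w^{23t}=1$ on $[1,23t]$.

By \eqref{eq:range}, two blocks whose indices differ by at least $11$ depend on the restrictions of $s$ to
disjoint intervals. For two events $F,G$ of this kind, the Markov property gives
$$
\P(F\cap G)\leq\frac{a+b}{\min(a,b)}\,\P(F)\,\P(G).
$$
Hence $\varepsilon(23t)\leq C_1\varepsilon(t)^2$, with $C_1\geq1$ independent of $t$. Choose $t_1\geq2$ with
$C_1\varepsilon(t_1)\leq1/\mathrm e$. By induction,
$$
\varepsilon(23^nt_1)\leq\exp(-2^n).
$$
If $23^nt_1\leq u<23^{n+1}t_1$, then $w^u_0=1$ unless one of at most $200$ given blocks is bad at time
$23^nt_1$. Since $2^5>23$, it follows that $\P(w^u_0\neq1)\leq C\exp(-c\,u^{1/5})$. Summing over $u\geq t$ and
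using Corollary \ref{cor:comp} gives the first assertion, after a change of constants.

On a ring of $n\geq6t+1$ independent cells, the state of a given cell at time $t$ has the same law as on $\Z$.
So the probability that some cell is $0$ at time $t$ is at most $Cn\exp(-c\,t^{1/5})$. This tends to zero for
$t=\lceil(2c^{-1}\log n)^5\rceil$, which is the second assertion. \qed

\end{document}
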